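\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\lpr}{$\lambda\Pi/{\equiv}$}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\IZ}{\mathsf{IZ}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ob}{\mathsf{O}}
\newcommand{\Pf}{\mathsf{P}}
\newcommand{\TYPE}{\mathtt{TYPE}}
\newcommand{\KIND}{\mathtt{KIND}}
\newcommand{\cn}[1]{\mathit{#1}}
\newcommand{\Set}{\cn{Set}}
\newcommand{\El}{\cn{El}}
\newcommand{\Prop}{\cn{Prop}}
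\newcommand{\Prf}{\cn{Prf}}
\newcommand{\Scheme}{\cn{Scheme}}
\newcommand{\Els}{\cn{Els}}
\newcommand{\Sett}{\cn{Set1}}
\newcommand{\Ty}{\cn{Ty}}
\newcommand{\psub}{\cn{psub}}
\newcommand{\pair}{\cn{pair}}
\newcommand{\paird}{\cn{pair}^{\dagger}}
\newcommand{\fst}{\cn{fst}}
\newcommand{\snd}{\cn{snd}}
\newcommand{\suc}{\cn{succ}}
\newcommand{\pred}{\cn{pred}}
\newcommand{\pos}{\cn{positive}}
\newcommand{\btt}{\cn{tt}}
\newcommand{\bff}{\cn{ff}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\hookrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\impd}{\Rightarrow_d}
\newcommand{\arr}{\leadsto}
\newcommand{\arrd}{\leadsto_d}
\newcommand{\arro}{\leadsto_1}
\newcommand{\lift}{{\uparrow}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\amp}{\mathbin{\&}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The theorems of the theory $\cU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

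\begin{document}
\maketitle

\begin{abstract}
The theory $\cU$ gathers the features of several logical systems in the
$\lambda\Pi$-calculus modulo theory. We determine when its theorems can be
brought back to Predicate logic, to Simple type theory, and to the Calculus of
constructions. Over Simple type theory, all its features can be eliminated
together, except one axiom, meant to express prenex polymorphism. This axiom
gives $\cU$ exactly the strength of Zermelo set theory. Over the Calculus of
constructions, predicate subtyping is a second obstacle: it makes a consistent
theory of Booleans and dependent pairs contradictory.
\end{abstract}

\section{Introduction}

The $\lambda\Pi$-calculus modulo theory (\lpr) \cite{CD07} is the logical
framework implemented in \textsc{Dedukti}. Blanqui, Dowek, Grienenberger,
Hondet, and Thir\'e \cite{U} have defined in it a theory $\cU$, with 43 axioms,
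whose sub-theories include Predicate logic, Simple type theory, its extensions
with predicate subtyping and polymorphism, and the Calculus of constructions.
Its purpose is to receive proofs from some systems and to pass them on to others.

Their Fragment theorem shows that a proof written with the symbols of a
sub-theory is a proof in that sub-theory. As they point out, it says nothing about
a \emph{statement} of a sub-theory whose proof uses other symbols. Yet this is
the situation one meets when exporting a library to a weaker system. The
question is then one of conservativity, and behind it lies the question of how
strong $\cU$ is. Even its consistency is stated as a conjecture in \cite{U}.

We answer both questions. The answers turn on the constant
$\cA:(\Set\ra\Prop)\ra\Prop$, which quantifies over types in propositions.
\begin{itemize}
\item The sentences of set theory provable in $\cU$ are exactly the theorems of
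intuitionistic Zermelo set theory with transitive closure and anti-foundation
(Theorem~\ref{th-zermelo}). Moreover, $\cU$ is equiconsistent with Zermelo set
theory (Corollary~\ref{cor-con}).
\item The theory $\cU$ is conservative over Predicate logic
(Theorem~\ref{th-pl}).
\item A fragment of $\cU$ containing Simple type theory is conservative over it
if and only if it does not contain $\cA$ (Theorem~\ref{th-stt}). So dependent
types, proofs in terms, predicate subtyping, proof irrelevance, and type schemes
can be eliminated together, with no extensionality axiom. With $\cA$, one proves
the consistency of Simple type theory with infinity, and it is undecidable whether
a theorem can be exported (Corollary~\ref{cor-undec}).
\item Over the Calculus of constructions, there are exactly two obstacles to
conservativity, apart from the axioms of infinity: $\cA$ and predicate subtyping
(Theorem~\ref{th-coc}). The latter makes a consistent context of this calculus
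contradictory (Theorem~\ref{th-clash}).
\end{itemize}
Thus two of the features of $\cU$ are not modular at the level of theorems.
The constant $\cA$ is introduced in \cite{U} as a prenex and predicative
quantifier, and it also occurs in the \textsc{Dedukti} signature of the logic
STT$\forall$ \cite{Thi18}. In STT$\forall$ itself, type quantifiers are
outermost, but the type of $\cA$ does not enforce this restriction.

Conservativity over higher-order logic has been studied for single features:
the Calculus of constructions by Luo \cite{Luo90}, predicate subtyping by Gilbert
\cite{Gil18}, and the Ecumenical connectives by Grienenberger \cite{Gri23}.
Replacing a dependent type with a simple type and a predicate goes back at least
to Jacobs and Melham \cite{JM93}; see \cite{RRB23,BO23} for recent results with
extensional targets. Normalizing only the redexes added by the framework is an
idea of Assaf \cite{Ass15}. The representation of sets as pointed graphs, and the
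way to show that it is faithful, are those Miquel \cite{Miq06} used for the Pure
type system $\lambda Z$. Our contribution to this part is to show that these
constructions can be carried out in $\cU$, and that the other features of $\cU$
add nothing to them.

Section~\ref{sec-u} recalls the theory $\cU$. In Section~\ref{sec-admin}, we
put its proofs in a regular form, without assuming that reduction terminates. In
Section~\ref{sec-trans}, we translate regular proofs to natural deduction. In
Section~\ref{sec-z}, we compare $\cU$ with Zermelo set theory. Finally, in
Section~\ref{sec-cons}, we go through the three families of sub-theories.

\section{The theory $\cU$}\label{sec-u}

The terms of \lpr{} are
$$t,u = c \mid x \mid \TYPE \mid \KIND \mid \Pi x{:}t,u \mid \lambda x{:}t,u \mid t~u$$
Its typing rules are those of the Edinburgh logical framework \cite{HHP}, with
types identified modulo the congruence $\equiv$ generated by $\beta$-reduction
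and the rewriting rules of the theory. A \emph{kind} is a term of type $\KIND$, a
\emph{family} is a term whose type is a kind, a \emph{type} is a term of type
$\TYPE$, and an \emph{object} is a term whose type is a type. The variables of all
our contexts are objects.

\subsection{Axioms}

The fragment $\cS$, Minimal simple type theory, declares $I,\Set,\Prop:\TYPE$,
$\El:\Set\ra\TYPE$, $\Prf:\Prop\ra\TYPE$, and
$$\begin{array}{ll}
\iota,o:\Set & \El~\iota\lra I \qquad \El~o\lra\Prop\\
{\arr}:\Set\ra\Set\ra\Set & \El~(x\arr y)\lra\El~x\ra\El~y\\
{\imp}:\Prop\ra\Prop\ra\Prop & \Prf~(x\imp y)\lra\Prf~x\ra\Prf~y\\
\forall:\Pi x{:}\Set,(\El~x\ra\Prop)\ra\Prop & \Prf~(\forall~x~p)\lra\Pi z{:}\El~x,\Prf~(p~z)
\end{array}$$
The \emph{connectives} $\top,\bot,\neg,\wedge,\vee,\exists$ have their expected
types and the rules
$$\begin{array}{rcl}
\Prf~\top&\lra&\Pi z{:}\Prop,\Prf~z\ra\Prf~z\\
\Prf~\bot&\lra&\Pi z{:}\Prop,\Prf~z\\
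\Prf~(\neg x)&\lra&\Prf~x\ra\Pi z{:}\Prop,\Prf~z\\
\Prf~(x\wedge y)&\lra&\Pi z{:}\Prop,(\Prf~x\ra\Prf~y\ra\Prf~z)\ra\Prf~z\\
\Prf~(x\vee y)&\lra&\Pi z{:}\Prop,(\Prf~x\ra\Prf~z)\ra(\Prf~y\ra\Prf~z)\ra\Prf~z\\
\Prf~(\exists~a~p)&\lra&\Pi z{:}\Prop,(\Pi x{:}\El~a,\Prf~(p~x)\ra\Prf~z)\ra\Prf~z
\end{array}$$
The six \emph{classical constants} $\Prf_c,\imp_c,\wedge_c,\vee_c,\forall_c,\exists_c$
are abbreviations. Each rewrites to a closed term that inserts double negations,
for instance $\Prf_c\lra\lambda x{:}\Prop,\Prf~(\neg\neg x)$.

The \emph{axioms of infinity} declare $0:I$, $\suc,\pred:I\ra I$, and
$\pos:I\ra\Prop$, with
$$\pred~0\lra0\qquad\pred~(\suc~x)\lra x\qquad\pos~0\lra\bot\qquad\pos~(\suc~x)\lra\top$$
The \emph{dependent products} are
$$\begin{array}{ll}
{\arrd}:\Pi x{:}\Set,(\El~x\ra\Set)\ra\Set & \El~(x\arrd y)\lra\Pi z{:}\El~x,\El~(y~z)\\
{\impd}:\Pi x{:}\Prop,(\Prf~x\ra\Prop)\ra\Prop & \Prf~(x\impd y)\lra\Pi z{:}\Prf~x,\Prf~(y~z)\\
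\pi:\Pi x{:}\Prop,(\Prf~x\ra\Set)\ra\Set & \El~(\pi~x~y)\lra\Pi z{:}\Prf~x,\El~(y~z)
\end{array}$$
\emph{Predicate subtyping} \cite{HB21} is formed with five constants and two rules
$$\begin{array}{l}
\psub:\Pi t{:}\Set,(\El~t\ra\Prop)\ra\Set\\
\pair:\Pi t{:}\Set,\Pi p{:}\El~t\ra\Prop,\Pi m{:}\El~t,\Prf~(p~m)\ra\El~(\psub~t~p)\\
\paird:\Pi t{:}\Set,\Pi p{:}\El~t\ra\Prop,\El~t\ra\El~(\psub~t~p)\\
\fst:\Pi t{:}\Set,\Pi p{:}\El~t\ra\Prop,\El~(\psub~t~p)\ra\El~t\\
\snd:\Pi t{:}\Set,\Pi p{:}\El~t\ra\Prop,\Pi m{:}\El~(\psub~t~p),\Prf~(p~(\fst~t~p~m))\\
\pair~t~p~m~h\lra\paird~t~p~m\qquad\qquad\fst~t~p~(\paird~t'~p'~m)\lra m
\end{array}$$
The eight \emph{large constants} express type schemes and the types of type
families. They are $\Scheme,\Sett:\TYPE$, $\Els:\Scheme\ra\TYPE$,
$\Ty:\Sett\ra\TYPE$, and
$$\begin{array}{ll}
\lift:\Set\ra\Scheme & \Els~(\lift~x)\lra\El~x\\
\sA:(\Set\ra\Scheme)\ra\Scheme & \Els~(\sA~p)\lra\Pi x{:}\Set,\Els~(p~x)\\
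\cn{set}:\Sett & \Ty~\cn{set}\lra\Set\\
{\arro}:\Pi x{:}\Set,(\El~x\ra\Sett)\ra\Sett & \Ty~(x\arro y)\lra\Pi z{:}\El~x,\Ty~(y~z)
\end{array}$$
The last axiom is \emph{type quantification in propositions}
$$\cA:(\Set\ra\Prop)\ra\Prop\qquad\qquad\Prf~(\cA~p)\lra\Pi x{:}\Set,\Prf~(p~x)$$
In \cite{U}, the letters $\sA$ and $\cA$ are printed upside down.

\subsection{Fragments and proofs}

A \emph{fragment} is a set $\cF$ of these constants that contains the constants
of the type of each of its members, and the constants of the right-hand side of
each rule whose left-hand side is written in $\cF$. It is equipped with these
rules. We use the following results of \cite[Section 4]{U}.

\begin{thm}[Fragment theorem]\label{th-frag}
In every fragment, reduction is confluent and preserves typing. If
$\cG\subseteq\cF$ are fragments, $\Gamma\vdash t:A$ holds in $\cF$, and $\Gamma$,
$t$, $A$ are written in $\cG$, then $\Gamma\vdash t:A$ holds in $\cG$.
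\end{thm}

As usual, it follows that the type of a term is unique modulo $\equiv$, and that a
type convertible to a product reduces to a product.

The constant $\paird$ serves only to define conversion. It must be kept out of
proofs, since $\snd~t~p~(\paird~t~p~m)$ would prove $p~m$ for every $p$.

\begin{defi}[Provability]
A \emph{sequent} $\Gamma\vdash A$ is a context $\Gamma$ and a term $A$ of type
$\Prop$ in $\Gamma$. A fragment \emph{proves} it if $\Gamma\vdash t:\Prf~A$ holds
in this fragment for some term $t$ that does not contain $\paird$.
\end{defi}

One may also ban $\paird$ from all the judgements of the derivation. The proofs we
construct meet this stricter requirement, so our results hold for both readings.

\subsection{Simple type theory in natural deduction}

The system $\HH$ is intuitionistic higher-order logic, without extensionality. Its
types are $\sigma,\tau=\iota\mid o\mid X\mid\sigma\ra\tau$. Its terms are the
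simply typed $\lambda$-terms over the constants $\imp$ and $\forall_\sigma$, the
connectives, and $0$, $\suc$, $\pred$, $\pos$. Its formulas, the terms of type
$o$, are identified modulo $\beta$ and the four rules for $\pred$ and $\pos$. A
sequent lists the type variables and term variables in scope, some hypotheses, and
a conclusion. The deduction rules are the usual ones for $\imp$ and $\forall$.
Each connective is governed by the equivalence with its impredicative definition,
read from the rewriting rules above.

The system $\HH^\forall$ has, in addition, the term $\forall X,\varphi$ of type $o$,
where $X$ does not occur in the types of the free variables of $\varphi$, with its
introduction and elimination rules. We write $\HH_\cF$ and $\HH^\forall_\cF$ when
the only connectives and constants of infinity allowed are those of $\cF$.

We read the sequents of these systems as sequents of $\cU$. The type
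$\sigma\ra\tau$ stands for $\sigma\arr\tau$, the constant $\forall_\sigma$ for
$\forall~\sigma$, and $\forall X,\varphi$ for $\cA~(\lambda X{:}\Set,\varphi)$. The
context declares $X:\Set$ for each type variable, $x:\El~\sigma$ for each term
variable, and $h:\Prf~\psi$ for each hypothesis. By induction on derivations, a
fragment $\cF\supseteq\cS$ proves every sequent derivable in $\HH_\cF$ and, if
$\cA\in\cF$, every sequent derivable in $\HH^\forall_\cF$.

\section{Regular terms}\label{sec-admin}

A proof in $\cU$ may abstract over variables whose type, such as $\Scheme$ or
$\Set\ra\Set$, has no counterpart in the logic being expressed. We first remove
these abstractions. We cannot rely on the termination of all reductions, because we
want to compare the consistency of $\cU$ with that of set theory by finitary means.

\subsection{Skeletons}

\begin{defi}[Skeleton]
A \emph{scale} is given by a set of atoms containing an atom $\star$, an atom
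$\sk(c)\neq\star$ for each constant $c$ that is a family, and a set of pairs of
atoms other than $\star$, said to be \emph{collapsed}. Skeletons are built from
atoms with a formal arrow. We let $S\rhd S'$ be $S'$ if $(S,S')$ is collapsed, and
$S\ra S'$ otherwise. The skeleton of a kind or a family is defined by
$$\sk(\TYPE)=\star\qquad\sk(\Pi x{:}A,B)=\sk(A)\rhd\sk(B)\qquad
\sk(\lambda x{:}A,B)=\sk(B~t)=\sk(B)$$
The scale is \emph{admissible} for a fragment if, in each of its rules that rewrites
a family, the two sides have the same skeleton.
\end{defi}

Skeletons ignore objects, so they are invariant under substitution. For an
admissible scale they are invariant under reduction, hence under conversion. We can
therefore define the \emph{class} of an object or a family as the skeleton of its
type. A redex $(\lambda x{:}A,t)~u$ is \emph{administrative} if the class of
$\lambda x{:}A,t$ is not an atom.

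\begin{lem}[Elimination of administrative redexes]\label{lem-admin}
For an admissible scale, every typable term $\beta$-reduces to a term without
administrative redexes.
\end{lem}

\begin{proof}
The degree of a redex is the number of arrows in the class of its abstraction. Let
$n>0$ be the largest degree. Contract a redex $(\lambda x{:}A,t)~u$ of degree $n$
such that $u$ contains no redex of degree $n$, and let $S\ra S'$ be the class of its
abstraction. Residuals keep their degree, and only the redexes of $u$ are
duplicated. The abstraction of a created redex is either a copy of $u$, of class $S$,
or the contractum, of class $S'$, so its degree is less than $n$. Hence the number
of redexes of degree $n$ decreases. We conclude by induction on $n$ and on this
number.
\end{proof}

\subsection{Large constants}

Let $\cF^-$ be the fragment obtained by removing from $\cF$ the classical constants
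and the large constants.

\begin{lem}[Elimination of large constants]\label{lem-large}
If a sequent written in $\cF^-$ is provable in $\cF$, it is provable in $\cF^-$.
\end{lem}

\begin{proof}
Take the scale in which $\Scheme$ and $\Sett$ have an atom $L$, all the other
constant families have an atom $\bullet$, and only $(\bullet,\bullet)$ is collapsed.
It is admissible. The variables of the context and the proof have class $\bullet$.
Unfold the classical constants in the proof and apply Lemma~\ref{lem-admin}.

Call a term \emph{small} if it reduces to a term without large constants, using only
$\beta$ and the rules for $\Els$ and $\Ty$. We prove the following by induction on a
term $t$ without administrative redexes, typed in a context whose variables have
class $\bullet$.
\begin{itemize}
\item \emph{If $t$ is an object of class $\bullet$, it is small.} If $t$ is an
abstraction, its domain has skeleton $\bullet$ and its body has class $\bullet$.
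Otherwise $t=h~u_1\dots u_n$, where $h$ is a variable, a constant, or an abstraction.
The head $h$ is not a large constant, as the classes of those end with $L$. So $h$
has class $\bullet$, and so have the $u_i$. In both cases the induction hypothesis
applies.
\item \emph{If $t$ is a type of skeleton $\bullet$, it is small.} A redex that is a
family is administrative. So $t$ is $I$, $\Prop$, $\Set$, a product of types of
skeleton $\bullet$, or one of $\El~u$, $\Prf~u$, $\Els~u$, $\Ty~u$. We apply the
induction hypothesis, using the next item in the last two cases.
\item \emph{If $t$ has type $\Scheme$, then $\Els~t$ is small, and if it has type
$\Sett$, then $\Ty~t$ is small.} The head of $t$ does not have class $\bullet$, so it
is a large constant, and $t$ is $\lift~a$, $\sA~p$, $\cn{set}$, or $a\arro k$. Here
$a$ has class $\bullet$, and $p$ and $k$ have class $\bullet\ra L$. For the same
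reason, $k$ is an abstraction, and $p$ is an abstraction or the constant $\lift$. We
apply the rule for $\Els$ or $\Ty$, contract the resulting application of $p$ or $k$
to a variable, and use the induction hypothesis.
\end{itemize}
So the proof reduces to a term written in $\cF^-$, in which no $\paird$ has been
introduced. We conclude with Theorem~\ref{th-frag}.
\end{proof}

\subsection{Type families, object-terms, and proofs}

Until the end of Section~\ref{sec-trans}, we work in a fragment $\cF=\cF^-$, with a
finer scale. Its atoms are $\K$, $\Ob$, $\Pf$, and $\star$, with
$$\sk(\Set)=\K\qquad\sk(I)=\sk(\Prop)=\sk(\El)=\Ob\qquad\sk(\Prf)=\Pf$$
The pairs $(\Ob,\alpha)$ and $(\Pf,\alpha)$ are collapsed for
$\alpha\in\{\K,\Ob,\Pf\}$. The pair $(\K,\Pf)$ is collapsed if and only if
$\cA\in\cF$. An inspection of the rules for $\El$ and $\Prf$ shows that this scale is
admissible. An $\alpha$-type is a type of skeleton $\alpha$.

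The constants that are objects and whose class is not an atom are
$$\begin{array}{c}
{\arr},{\arrd}:\K\ra\K\ra\K\qquad\pi:\Ob\ra\K\ra\K\qquad\psub:\K\ra\K\\
\forall,\exists,\pair,\paird,\fst:\K\ra\Ob\qquad\cA:(\K\ra\Ob)\ra\Ob
\end{array}$$
and, if $\cA\notin\cF$, the constant $\snd$, of class $\K\ra\Pf$.

\begin{defi}[Regular term]
The \emph{regular} terms are the well-typed terms built as follows, where
$A,B,a,b,p,t,u$ are regular.
\begin{itemize}
\item The types $\Set$, $I$, $\Prop$, $\El~a$, $\Prf~t$, and $\Pi x{:}A,B$ when its
skeleton is an atom.
\item The variables and the abstractions $\lambda x{:}A,t$ whose class is an atom, and
the applications $t~u$ of an object $t$.
\item The \emph{heads}. These are the constants that are objects and whose class is an
atom, and $a\arr b$, $a\arrd b$, $\pi~p~b$, $\psub~a$, $\forall~a$, $\exists~a$,
$\pair~a$, $\paird~a$, $\fst~a$, $\snd~a$.
\item If $\cA\in\cF$, the terms $\cA~(\lambda X{:}\Set,t)$ and
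$(\lambda X{:}\Set,t)~a$, with $t$ of class $\Ob$.
\end{itemize}
A context is regular if its types are regular and, when $\cA\notin\cF$, its only
$\K$-type is $\Set$. A sequent is regular if its context and its conclusion are.
\end{defi}

The class of a regular object is an atom. When $\cA\notin\cF$, a regular term binds no
variable of class $\K$.

\begin{lem}[Regular terms]\label{lem-reg}
In a regular context:
\begin{enumerate}
\item an object whose class is an atom, or a type whose skeleton is an atom, is regular
if it has no administrative redex;
\item regular terms are closed under reduction and under well-typed substitution of
regular objects;
\item every regular object has a regular type.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on the term. The components of an abstraction or a product are
covered by the induction hypothesis. So are the arguments of a variable or of an
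abstraction, as the class of these is an atom. A constant of the list above must have
received at least as many arguments as its class has outer arrows. All these arguments
have an atomic class, except that of $\cA$, which has type $\Set\ra\Prop$ and class
$\K\ra\Ob$. If this argument is not an abstraction, it is one of the five constants of
class $\K\ra\Ob$, but none of them has type $\Set\ra\Prop$. So it is an abstraction.
Its domain is convertible to $\Set$ and has no administrative redex, hence is $\Set$.

(2) Closure under substitution is immediate, and gives the case of $\beta$. For the
rewriting rules, a regular instance of a left-hand side gives a regular instance of
the right-hand side. The form $(\lambda X{:}\Set,t)~a$ is included for the rule for
$\cA$.

(3) By induction on the object. A head has an instance of its declared type. An
abstraction has the product of its domain and of a regular type of its body. In $t~u$,
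a regular type of $t$ reduces to a product $\Pi x{:}A,B$, which is regular by (2), and
we take $(u/x)B$. The term $\cA~(\lambda X{:}\Set,t)$ has type $\Prop$, and
$(\lambda X{:}\Set,t)~a$ has type $(a/X)B$, where $B$ is a regular type of $t$.
\end{proof}

By confluence and (2), two convertible regular terms have a common reduct that is
reached through regular terms only.

\section{The translation theorem}\label{sec-trans}

We translate an object $a$ of type $\Set$ to a simple type $|a|$, its \emph{carrier},
and a predicate $a^\circ$ on it, its \emph{guard}. For instance, $\psub~\iota~\pos$ has
the carrier $\iota$ and a guard equivalent to $\pos$. Proofs occurring in object-terms
are erased, and quantifiers are restricted to the guards.

This restriction must not be applied to the statements of Simple type theory. Without
extensionality, $Q~(\forall x,P~x)$ does not follow from
$Q~(\forall x,\top\imp P~x)$, so we would prove the wrong statement. We therefore
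keep track of the types that need no guard.

\subsection{Carriers and guards}

With each variable $x$ of class $\K$ we associate a type variable $\bar x$. The carriers
of the regular objects of class $\K$ and of the regular $\Ob$-types are
$$\begin{array}{c}
|x|=\bar x\qquad|\iota|=|I|=\iota\qquad|o|=|\Prop|=o\qquad|a\arr b|=|a\arrd b|=|a|\ra|b|\\[2pt]
|\pi~p~b|=|\psub~b|=|\lambda x{:}A,b|=|b~u|=|\El~b|=|b|
\end{array}$$
and $|\Pi x{:}A,B|$ is $|A|\ra|B|$ if $A$ is an $\Ob$-type, and $|B|$ if $A$ is a
$\Pf$-type. For a regular $\K$-type $C$ and a simple type $\sigma$, we define in the
same way a simple type $C\langle\sigma\rangle$. We let $\Set\langle\sigma\rangle$ be
$\sigma\ra o$, and $(\Pi x{:}A,B)\langle\sigma\rangle$ be
$|A|\ra B\langle\sigma\rangle$ or $B\langle\sigma\rangle$, according as $A$ is an
$\Ob$-type or a $\Pf$-type.

\begin{defi}[Plain object]
If $\cA\in\cF$, no object is plain. If $\cA\notin\cF$, the \emph{plain} objects of class
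$\K$ are the variables, $\iota$, $o$, the terms $a\arr b$ and $a\arrd b$ with $a$ and
$b$ plain, and the terms $\lambda x{:}A,b$ and $b~u$ with $b$ plain.
\end{defi}

We write $\one$ for $\forall p{:}o,p\imp p$, and $\varphi\amp\psi$ for
$\forall p{:}o,(\varphi\imp\psi\imp p)\imp p$.

\begin{defi}[Translation]
For a regular object $t$ of class $\K$ or $\Ob$, the term $t^\circ$ is defined as
follows. A variable is translated to itself, except that $x^\circ=\lambda v{:}\bar x,\one$
if $x$ has class $\K$ and $\cA\notin\cF$. If the bound variable, or the argument, has
class $\Ob$, then
$$(\lambda x{:}A,t)^\circ=\lambda x{:}|A|,t^\circ\qquad\qquad(t~u)^\circ=t^\circ~u^\circ$$
If it has class $\Pf$, both terms are translated to $t^\circ$. The constant $\imp$, the
connectives other than $\exists$, and the constants of infinity are translated to
themselves, and $\impd$ is translated to $\imp$. For the remaining forms,
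$$\begin{array}{rcl}
\iota^\circ,\ o^\circ&=&\lambda v,\one\\
(a\arr b)^\circ&=&\lambda f,\forall x,a^\circ~x\imp b^\circ~(f~x)\\
(a\arrd b)^\circ&=&\lambda f,\forall x,a^\circ~x\imp b^\circ~x~(f~x)\\
(\pi~p~b)^\circ&=&\lambda v,p^\circ\imp b^\circ~v\\
(\psub~a)^\circ&=&\lambda p,\lambda v,a^\circ~v\amp p~v\\
(\pair~a)^\circ,\ (\paird~a)^\circ,\ (\fst~a)^\circ&=&\lambda p{:}|a|\ra o,\lambda m{:}|a|,m\\
(\forall~a)^\circ&=&\forall_{|a|}\text{ if $a$ is plain, else }\lambda p,\forall x,a^\circ~x\imp p~x\\
(\exists~a)^\circ&=&\exists_{|a|}\text{ if $a$ is plain, else }\lambda p,\exists x,a^\circ~x\amp p~x\\
(\cA~(\lambda X{:}\Set,t))^\circ&=&\forall\bar X,\forall X{:}\bar X\ra o,t^\circ\\
((\lambda X{:}\Set,t)~a)^\circ&=&(|a|/\bar X,a^\circ/X)t^\circ
\end{array}$$
The omitted types of bound variables are the evident ones, built from carriers.

An $\Ob$-type is translated to a predicate and a $\Pf$-type to a formula. We let
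$I^\circ$ and $\Prop^\circ$ be $\lambda v,\one$, and $(\El~a)^\circ=a^\circ$,
$(\Prf~t)^\circ=t^\circ$. The translation of $\Pi x{:}A,B$ is given by the table
$$\begin{array}{l|l|l}
&B\text{ an $\Ob$-type}&B\text{ a $\Pf$-type}\\\hline
A\text{ an $\Ob$-type}&\lambda f,\forall x{:}|A|,A^\circ~x\imp B^\circ~(f~x)&\forall x{:}|A|,A^\circ~x\imp B^\circ\\
A\text{ a $\Pf$-type}&\lambda v,A^\circ\imp B^\circ~v&A^\circ\imp B^\circ\\
A\text{ a $\K$-type}&&\forall\bar x,\forall x{:}A\langle\bar x\rangle,B^\circ
\end{array}$$
In $\Gamma^\circ$, a declaration $x:A$ of class $\Ob$ gives a variable $x:|A|$ and a
hypothesis $A^\circ~x$. One of class $\Pf$ gives a hypothesis $A^\circ$. One of class
$\K$ gives the type variable $\bar x$ and, if $\cA\in\cF$, a variable
$x:A\langle\bar x\rangle$.
\end{defi}

The target system is $\HH_\cF$ if $\cA\notin\cF$, and $\HH^\forall_\cF$ otherwise.

\subsection{Preservation of reduction and typing}

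\begin{lem}[Substitution and reduction]\label{lem-red}
\leavevmode
\begin{enumerate}
\item The substitution $(u/x)$ is translated to $(u^\circ/x)$ if $u$ has class $\Ob$, and
to the identity if $u$ has class $\Pf$. In both cases it leaves carriers and plainness
unchanged. If $u$ has class $\K$ and $\cA\in\cF$, it is translated to
$(|u|/\bar x,u^\circ/x)$.
\item Reduction of regular terms leaves carriers, the types $C\langle\sigma\rangle$, and
plainness unchanged. If $t$ is a regular object of class $\K$ or $\Ob$ and $t\lra t'$,
then $t^\circ$ reduces to $t'^\circ$ in zero or more steps.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is an induction on the term. Carriers and plainness do not depend on the subterms of
class $\Ob$ or $\Pf$, and when an object of class $\K$ is substituted, nothing is plain.

(2) is an induction on the position of the redex. The two sides of each rule for $\El$
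have the same carrier. By (1), a $\beta$-step is translated to a $\beta$-step if its
argument has class $\Ob$, and to an equality otherwise. The terms $\pair~a~p~m~h$ and
$\paird~a~p~m$ have the same translation, and that of $\fst~a~p~(\paird~a'~p'~m)$ reduces
to $m^\circ$. The rules for $\pred$ and $\pos$ are translated to themselves. A step in an
erased proof, or in the domain of an abstraction, does not change the translation.
\end{proof}

\begin{lem}[Preservation of typing]\label{lem-typ}
Let $\Gamma$ be a regular context and $t$ a regular object of regular type $A$. Over the
variables of $\Gamma^\circ$, the term $t^\circ$ has type $|A|$ if $t$ has class $\Ob$,
and type $A\langle|t|\rangle$ if $t$ has class $\K$. For a regular type $A$, the term
$A^\circ$ has type $|A|\ra o$ if $A$ is an $\Ob$-type, and type $o$ if it is a
$\Pf$-type.
\end{lem}

\begin{proof}
By induction on the term. By Lemma~\ref{lem-red}(2), it suffices to check the claim for
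one regular type of $t$, and we take that of Lemma~\ref{lem-reg}(3). Abstractions,
applications, and the last two forms of the definition follow from the induction
hypothesis and Lemma~\ref{lem-red}(1). The heads are checked one by one. In $a\arrd b$,
the term $b$ has type $\El~a\ra\Set$, so $b^\circ$ has type $|a|\ra|b|\ra o$. In
$\pi~p~b$, it has type $\Prf~p\ra\Set$, so $b^\circ$ has type $|b|\ra o$. The type of
$\impd$ has the carrier $o\ra o\ra o$. The types of $\pair~a$, $\paird~a$, and $\fst~a$
all have the carrier $(|a|\ra o)\ra|a|\ra|a|$. The other heads and the types are
immediate.
\end{proof}

\begin{lem}[Preservation of conversion]\label{lem-conv}
The following are derivable without hypotheses.
\begin{enumerate}
\item $a^\circ~v_1\dots v_n$, when $a$ is plain and this term is a formula.
\item $A^\circ\Leftrightarrow B^\circ$ for convertible regular $\Pf$-types, and
$A^\circ~v\Leftrightarrow B^\circ~v$ for convertible regular $\Ob$-types.
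\end{enumerate}
\end{lem}

\begin{proof}
(1) is an induction on $a$. For (2), it suffices to treat one step $A\lra B$. A step
inside an object is covered by Lemma~\ref{lem-red}(2). For a step inside a component of a
product, we use the induction hypothesis: the table is built with $\imp$ and $\forall$,
which respect equivalence, and the types of its bound variables do not change. There
remain the rules applied at the root.
\begin{itemize}
\item For the rules for $\El$, $\imp$, $\impd$, and $\cA$, the translations of the two
sides are $\beta$-convertible.
\item For $\Prf~(\forall~a~p)$, the right-hand side is translated to
$\forall x,a^\circ~x\imp p^\circ~x$. This is the translation of the left-hand side, modulo
$\beta$, if $a$ is not plain. If $a$ is plain, we use (1).
\item For a connective, the right-hand side is translated to its impredicative definition,
with an additional premise $\one$ for the variable $z$. For $\exists$, there is also the
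premise $a^\circ~x$, which is treated as in the previous case. \qedhere
\end{itemize}
\end{proof}

\subsection{Preservation of provability}

\begin{thm}[Translation theorem]\label{th-trans}
Let $\cF$ be any fragment. If it proves a sequent $\Gamma\vdash A$ that is regular in
$\cF^-$, then $\Gamma^\circ\vdash A^\circ$ is derivable in $\HH_\cF$ if $\cA\notin\cF$, and
in $\HH^\forall_\cF$ otherwise.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-large}, we may assume $\cF=\cF^-$. By Lemmas~\ref{lem-admin} and
\ref{lem-reg}(1), the sequent has a regular proof without $\paird$. We show, by induction on
a regular object $t$ without $\paird$, of regular type $C$ in a regular context $\Gamma$,
that
$$\Gamma^\circ\vdash C^\circ~t^\circ\quad\text{if $t$ has class $\Ob$}\qquad\qquad
\Gamma^\circ\vdash C^\circ\quad\text{if $t$ has class $\Pf$}$$
By Lemma~\ref{lem-conv}(2), we are free to choose $C$. The types involved may contain
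$\paird$, which is harmless since the previous lemmas cover it.
\begin{itemize}
\item If $t$ is a variable, the claim is a hypothesis of $\Gamma^\circ$.
\item If $t$ is an abstraction, we apply to the induction hypothesis the introduction rules
for the corresponding entry of the table.
\item If $t=t_1~u$, choose a regular type $\Pi x{:}A,B$ of $t_1$ and apply the elimination
rules to the induction hypothesis for $t_1$. If $u$ has class $\Ob$, we instantiate $x$ with
$u^\circ$, and the premise $A^\circ~u^\circ$ is the induction hypothesis for $u$. If $u$ has
class $\Pf$, so is the premise $A^\circ$. If $u$ has class $\K$, we instantiate $\bar x$ and
$x$ with $|u|$ and $u^\circ$. These instances are well-typed by Lemma~\ref{lem-typ}, and the
result is the claim for $(u/x)B$ by Lemma~\ref{lem-red}(1).
\item If $t=(\lambda X{:}\Set,t_1)~a$, we substitute $|a|$ and $a^\circ$ in the derivation
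obtained for $t_1$.
\item If $t$ is a head whose type ends with $I$ or $\Prop$, or $t=\cA~(\lambda X{:}\Set,t_1)$,
the claim is a formula that ends with $\one$.
\item If $t$ is $\pair~a$, $\fst~a$, or $\snd~a$, the claim is, after the quantifiers on $p$
and $m$ and the guard of $p$, respectively
$$a^\circ~m\imp p~m\imp(a^\circ~m\amp p~m)\qquad(a^\circ~m\amp p~m)\imp a^\circ~m\qquad
(a^\circ~m\amp p~m)\imp p~m$$
If $t$ is $\snd$ alone, we generalize the last formula over $a$. \qedhere
\end{itemize}
\end{proof}

\begin{cor}\label{cor-h}
If $\cS\subseteq\cF$ and $\cA\notin\cF$, a sequent of $\HH_\cF$ is provable in $\cF$ if and
only if it is derivable in $\HH_\cF$.
\end{cor}

\begin{proof}
Such a sequent is regular and all its types are plain. So, identifying $\bar X$ with $X$,
each of its terms is its own translation. The additional hypotheses of $\Gamma^\circ$ are
derivable by Lemma~\ref{lem-conv}(1).
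\end{proof}

\section{Zermelo set theory}\label{sec-z}

Intuitionistic Zermelo set theory $\IZ$ has the axioms of extensionality, pairing, union,
power set, infinity, and separation for all formulas. The axiom of infinity provides a set
containing $\emptyset$ and closed under $x\mapsto x\cup\{x\}$. The theory $\ZZ$ is $\IZ$ with
the excluded middle. The theory $\IZ^+$ is $\IZ$ with two more axioms.
\begin{itemize}
\item Transitive closure: every set is included in a transitive set.
\item Anti-foundation \cite{Acz88}: every relation $\rho$ on a set $a$ has a unique
\emph{decoration}, that is, a function $d$ of domain $a$ such that
$d(x)=\{d(y)\mid\langle y,x\rangle\in\rho\}$ for all $x\in a$.
\end{itemize}
The two interpretations below are adapted from Miquel \cite{Miq06}. We give them in full
because $\lambda Z$ is not a sub-theory of $\cU$.

\subsection{Sets as pointed graphs}

We work in $\HH^\forall$, where equality is Leibniz equality, and where the connectives and
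the existential quantifiers, including $\exists X$, are defined from $\imp$ and $\forall$. For
$z:\iota$ and $s:\iota\ra\iota$, let $\cn{Inf}(z,s)$ say that $s$ is injective and that $z$
is not in its image. With $\pred$ and $\pos$, one derives $\cn{Inf}(0,\suc)$.

A \emph{graph} is a type $X$ with a relation $E:X\ra X\ra o$. We read $E~x'~x$ as ``$x'$ is a
child of $x$''. A \emph{pointed graph} is a triple $G=(X,E,r)$ with $r:X$, and $G.x$ stands for
$(X,E,x)$. A \emph{bisimulation} between two graphs is a relation $R$ such that, whenever
$R~x~y$, each child of $x$ is related to a child of $y$, and conversely. We write
$G\approx G'$ if some bisimulation relates the two roots, and $G\in G'$ if $G\approx G'.y$ for
some child $y$ of the root of $G'$.

For a formula $\varphi$ of set theory, $\varphi^g$ is obtained by replacing each variable with
a triple, each quantifier with three quantifiers, and $=$ with $\approx$. The relation
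$\approx$ is an equivalence and $\in$ respects it. Hence so does every $\varphi^g$, and the
translation preserves the rules of logic.

\begin{lem}[Pointed graphs]\label{lem-graph}
For every axiom $\varphi$ of $\IZ^+$, the formula $\varphi^g$ is derivable in $\HH^\forall$ from
$\cn{Inf}(z,s)$.
\end{lem}

\begin{proof}
Let $X\oplus Y$ be $(X\ra o)\ra(Y\ra o)\ra o$, with $\cn{inl}~x=\lambda k,\lambda l,k~x$ and
$\cn{inr}~y=\lambda k,\lambda l,l~y$. These functions are injective and have disjoint images.
For instance, the predicate $\lambda w,w~(\lambda u,x=u)~(\lambda u,\bot)$ holds of
$\cn{inl}~x$, holds of $\cn{inl}~x'$ only if $x=x'$, and fails on $\cn{inr}~y$. This gives two
constructions.

\emph{Merging.} Copy two graphs on $X$ and $Y$ into $X\oplus Y$. Each injection defines a
bisimulation. So finitely many pointed graphs are bisimilar to nodes of a single graph.

\emph{Collecting.} Copy a graph on $X$ into $X\oplus(X\ra o)$, and make $\cn{inl}~x$ a child of
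$\cn{inr}~P$ whenever $P~x$. Again $\cn{inl}$ defines a bisimulation. Write $[P]$ for the new
graph pointed at $\cn{inr}~P$. Its members are, up to $\approx$, the nodes $x$ such that $P~x$.
All the $[P]$ are nodes of the same graph, so the construction can be repeated.

Now let $G=(X,E,r)$.
\begin{itemize}
\item Extensionality. If $G$ and $G'$ have the same members, the relation that holds of the two
roots, and of all $x,y$ with $G.x\approx G'.y$, is a bisimulation.
\item Pairing. Merge the two graphs and collect the two roots.
\item Union. Take $[\lambda x,\exists y,E~x~y\wedge E~y~r]$.
\item Separation. Take $[\lambda x,E~x~r\wedge\psi^g(G.x)]$. The type quantifiers of $\psi^g$
occur here inside a predicate, which is the use of $\cA$ that a prenex quantifier would not allow.
\item Transitive closure. Take $[\lambda x,\top]$.
\item Power set. Collect the nodes $[P]$ such that $P~x$ implies $E~x~r$ for all $x$. By
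extensionality, a subset $u$ of $G$ is bisimilar to $[\lambda x,E~x~r\wedge G.x\in u]$.
\item Infinity. Let $<$ be the least relation on $\iota$ such that $n<s~n$, and $m<s~n$ whenever
$m<n$. By $\cn{Inf}(z,s)$, in the graph $(\iota,<)$ the node $z$ has no child, and the children of
$s~n$ are $n$ and the children of $n$. Take $[\cn{Nat}]$, where $\cn{Nat}$ is the least predicate
containing $z$ and closed under $s$.
\item Anti-foundation. Let $\rho$ be a relation on $G$. Let $E'~y~x$ say that $x$ and $y$ are
children of $r$ and $\langle G.y,G.x\rangle\in\rho$, and let $\delta(x)=(X,E',x)$. The relation
``$x$ and $x'$ are children of $r$ and $G.x\approx G.x'$'' is a bisimulation for $E'$, so
$\delta(x)$ depends only on $G.x$, up to $\approx$. Merge $(X,E)$ and $(X,E')$ and collect twice.
All the Kuratowski pairs $\langle G.x,\delta(x)\rangle$, for $x$ a child of $r$, are now nodes of
one graph. Collecting them gives a function $d$. It is a decoration, because the members of
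$\delta(x)$ are the $\delta(y)$ such that $E'~y~x$.

Let $d'=(Y,F,r')$ be another decoration. Each of its values is a member of a member of a member
of $d'$, hence bisimilar to some $d'.y$. The equation defining a decoration says that the relation
``$x$ is a child of $r$ and $\langle G.x,d'.y\rangle\in d'$'' is a bisimulation between $(X,E')$ and
$(Y,F)$. So $d'$ has the same values as $d$, and $d'\approx d$ by extensionality. \qedhere
\end{itemize}
\end{proof}

For classical reasoning we use the negative translation that underlies the classical constants of
$\cU$. Let $\varphi$ be a formula whose only logical constants are $\imp$, $\forall$, $\top$, and
$\bot$. The formula $\varphi^N$ is obtained by replacing $\imp$ with
$\lambda p,\lambda q,\neg\neg p\imp\neg\neg q$, the constant $\forall_\sigma$ with
$\lambda p,\forall x,\neg\neg(p~x)$, and $\forall X,\psi$ with $\forall X,\neg\neg\psi$.

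\begin{lem}[Negative translation]\label{lem-neg}
If $\varphi$ is derivable in $\HH$ or $\HH^\forall$ with the excluded middle, using only these
logical constants, then $\neg\neg\varphi^N$ is derivable in the same system without it.
\end{lem}

\begin{proof}
The replacement commutes with substitution and reduction. We translate each hypothesis and
conclusion $\psi$ to $\neg\neg\psi^N$. Each deduction rule becomes a derivable rule, and the
translation of $\forall p,\neg\neg p\imp p$ is derivable.
\end{proof}

\subsection{Types as sets}

Conversely, we interpret $\HH^\forall$ in $\IZ$. A type variable is a set variable,
$\sem{\iota}=\omega$, $\sem{o}$ is the power set of $\{\emptyset\}$, and $\sem{\sigma\ra\tau}$ is
the set of functions from $\sem{\sigma}$ to $\sem{\tau}$. We say that a formula $\varphi$
\emph{holds} if $\emptyset\in\sem{\varphi}$. Application is function application, and
$$\begin{array}{rcl}
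\sem{\lambda x{:}\sigma,t}&=&\{\langle x,y\rangle\in\sem{\sigma}\times\sem{\tau}\mid y=\sem{t}\}
\quad\text{for $t$ of type $\tau$}\\
\sem{\forall X,\varphi}&=&\{u\in\{\emptyset\}\mid\text{for every set $X$, $\varphi$ holds}\}
\end{array}$$
The constants $\imp$, $\forall_\sigma$, and the connectives are interpreted in the same way, by the
corresponding operations of the logic of $\IZ$. The constants $0$, $\suc$, $\pred$ have their usual
meaning on $\omega$, and $\pos~n$ holds if and only if $n\neq0$. For each term $t$, this defines a
formula ``$y=\sem{t}$'' of set theory.

\begin{lem}[Types as sets]\label{lem-sets}
If a closed formula is derivable in $\HH^\forall$, then $\IZ$ proves that it holds.
\end{lem}

\begin{proof}
By induction on a term $t$ of type $\sigma$, $\IZ$ proves that, for all values of its variables in
their types, there is a unique $y$ such that $y=\sem{t}$, and that $y\in\sem{\sigma}$. Each step
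separates a subset of a set already available, so replacement is not needed. By a second induction,
the interpretation commutes with the substitution of terms and of types. Hence it validates $\beta$,
and it clearly validates the rules for $\pred$ and $\pos$. Each deduction rule then becomes the
corresponding rule of first-order logic.
\end{proof}

\subsection{The strength of $\cU$}

\begin{thm}[Zermelo set theory]\label{th-zermelo}
Let $\cF$ be a fragment containing $\cS$, $\cA$, and the axioms of infinity, for instance $\cU$. For
every sentence $\varphi$ of set theory, $\cF$ proves $\varphi^g$ if and only if $\IZ^+$ proves
$\varphi$.
\end{thm}

\begin{proof}
If $\IZ^+$ proves $\varphi$, then $\cF$ proves $\varphi^g$ by Lemma~\ref{lem-graph}. Conversely, assume
that $\cF$ proves $\varphi^g$. By Theorem~\ref{th-trans} and Lemma~\ref{lem-sets}, $\IZ$ proves that
$(\varphi^g)^\circ$ holds. It remains to show, in $\IZ^+$, that this is equivalent to $\varphi$.

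In $(\varphi^g)^\circ$, each type variable denotes a set and comes with a guard, that is, a subset $a$ of
this set. The quantifiers on nodes are restricted to $a$. All the other quantifiers on terms range over
$o$ or over types of relations, and their guards are true. So a pointed graph $G$ is now read as a set
$a$, a relation on $a$, and a root $r\in a$, and $\approx$ has its usual meaning. Let $v(G)=d(r)$, where
$d$ is the decoration of this relation. We have three facts.
\begin{itemize}
\item $G\approx G'$ if and only if $v(G)=v(G')$. Indeed, the relation $d(x)=d'(y)$ is a bisimulation.
Conversely, given a bisimulation $R$, make $\langle x',y'\rangle\in R$ a child of
$\langle x,y\rangle\in R$ when $x'$ is a child of $x$ and $y'$ a child of $y$. Both
$\langle x,y\rangle\mapsto d(x)$ and $\langle x,y\rangle\mapsto d'(y)$ decorate this relation, so they
are equal.
\item The elements of $v(G)$ are the $v(G.x)$, for $x$ a child of the root. Hence $G\in G'$ if and only
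if $v(G)\in v(G')$.
\item Every set $b$ is some $v(G)$. Take a transitive set containing $b$, with the membership relation,
which is decorated by the identity.
\end{itemize}
By induction on a formula $\psi$, it follows that $(\psi^g)^\circ$ holds of $G_1,\dots,G_n$ if and only if
$\psi(v(G_1),\dots,v(G_n))$.
\end{proof}

\begin{cor}\label{cor-con}
The theory $\cU$ proves $\bot$ if and only if $\ZZ$ is inconsistent.
\end{cor}

\begin{proof}
A proof of $\bot$ in $\cU$ gives a contradiction in $\IZ$, by Theorem~\ref{th-trans} and
Lemma~\ref{lem-sets}. A contradiction in $\ZZ$ gives, by Lemma~\ref{lem-graph}, a derivation of $\bot$ in
$\HH^\forall$ with the excluded middle, and we apply Lemma~\ref{lem-neg}.
\end{proof}

All the steps of this equivalence are transformations of finite derivations, so it is provable in Peano
arithmetic. In particular, the consistency conjectured in \cite{U} holds, and it cannot be proved in
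$\ZZ$.

\section{Conservativity over the sub-theories}\label{sec-cons}

For fragments $\cG\subseteq\cF$, we say that $\cF$ is \emph{conservative} over $\cG$ if every statement of
$\cG$ provable in $\cF$ is provable in $\cG$. The statements are the sequents of the logic that $\cG$
expresses, and we specify them in each case.

\subsection{Predicate logic}

Ecumenical predicate logic is the fragment formed with $\cS$ without $o$ and $\arr$, the connectives, and
the classical constants. Its statements are the first-order sequents. Their contexts declare symbols of
type $I\ra\dots\ra I$ or $I\ra\dots\ra I\ra\Prop$, and first-order hypotheses.

\begin{thm}[Predicate logic]\label{th-pl}
The theory $\cU$ is conservative over Ecumenical predicate logic with the axioms of infinity.
\end{thm}

\begin{proof}
Let $\Gamma\vdash A$ be a first-order sequent provable in $\cU$, with the classical constants unfolded.
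Consider the first-order formulas of its language, over infinitely many variables, modulo the rules for
$\pred$ and $\pos$ and modulo intuitionistic equivalence under the hypotheses of $\Gamma$. They form a
Heyting algebra, in which the class $[\forall x,B]$ is the meet, and $[\exists x,B]$ the join, of the classes
of the instances of $B$. Embed it in a complete Heyting algebra $\Omega$, preserving its operations and all
existing meets and joins \cite[Chapter 13]{TvD88}.

Interpret $\iota$ as the set of first-order terms modulo the rules for $\pred$, the type $o$ as $\Omega$, and
$\sigma\ra\tau$ as the set of all functions. Quantifiers are meets and joins, and $\forall X$ is the meet over
all closed simple types. Function symbols act on terms syntactically, and a predicate symbol $P$, including
$\pos$, maps $t_1,\dots,t_n$ to $[P~t_1\dots t_n]$. This interpretation is sound for $\HH^\forall$.

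The guards of first-order types have the top value. So, by induction on a first-order formula $B$, the value of
$B^\circ$ is $[B]$, and all the hypotheses of $\Gamma^\circ$ have the top value. By Theorem~\ref{th-trans}, so
has $[A]$. Thus $A$ has an intuitionistic first-order derivation from the hypotheses. Replacing its undeclared
variables with $0$, we get a proof in Ecumenical predicate logic with the axioms of infinity.
\end{proof}

\subsection{Simple type theory}

The \emph{simple part} of a fragment $\cF\supseteq\cS$ is formed with $\cS$ and with the connectives, classical
constants, and constants of infinity of $\cF$. Its statements are the sequents of $\HH_\cF$, the classical
constants being read as abbreviations. Let $\TT$ be $\HH$ with all its constants, the excluded middle, and
propositional and functional extensionality.

\begin{thm}[Simple type theory]\label{th-stt}
A fragment $\cF\supseteq\cS$ is conservative over its simple part if and only if $\cA\notin\cF$. More
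precisely, there is a closed formula $C$ of $\HH_\cS$ that is provable in $\cS\cup\{\cA\}$ and is not derivable
in $\TT$.
\end{thm}

\begin{proof}
If $\cA\notin\cF$, conservativity follows from Corollary~\ref{cor-h}. By the same corollary, a formula that is
not derivable in $\TT$ is not provable in the simple part of any fragment. So it remains to construct $C$.

For a sentence $D$ of arithmetic, let $D(z,s)$ be its expression over the predicate $\cn{Nat}$ of
Lemma~\ref{lem-graph}, addition and multiplication being given by their inductively defined graphs. Let
$$\widehat D=\neg\neg\big(\forall z,\forall s,\cn{Inf}(z,s)\imp D(z,s)\big)^N$$
We take $C=\widehat{\cn{Con}}$, where $\cn{Con}$ expresses the consistency of $\TT$.

The theory $\ZZ$ proves $\cn{Con}$ \cite{Kem49,Mat01}. Indeed, it proves by induction on $n$, using full
separation, that the simple types of size at most $n$ have a standard interpretation, and a derivation mentions
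finitely many types.

Now work in $\HH^\forall$ with the excluded middle, and assume $\cn{Inf}(z,s)$. By Lemma~\ref{lem-graph}, pointed
graphs satisfy $\ZZ$, hence $\cn{Con}^g$. The map $n\mapsto(\iota,<,n)$ on $\cn{Nat}$ preserves zero and
successor. Its image $[\cn{Nat}]$ is an inductive set and, by induction on $\cn{Nat}$, is included in every
inductive set. So this image is the set $\omega$ of the interpretation. By further inductions on $\cn{Nat}$, the
map is injective up to $\approx$ and preserves addition and multiplication. Hence $\cn{Con}(z,s)$. By
Lemma~\ref{lem-neg}, $C$ is derivable in $\HH^\forall_\cS$, and therefore provable in $\cS\cup\{\cA\}$.

In $\TT$, the excluded middle and extensionality make every formula equivalent to its negative translation. So a
derivation of $C$ in $\TT$ would give one of $\cn{Con}(0,\suc)$. As $\TT$ is consistent, this contradicts G\"odel's
second incompleteness theorem.
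\end{proof}

An argument in the style of Ehrenfeucht and Mycielski \cite{EM71} then shows that no procedure exports exactly the
theorems that can be exported.

\begin{cor}\label{cor-undec}
No algorithm decides, given a proof in $\cU$ of a closed formula of $\HH_\cS$, whether this formula is provable in
$\cS$.
\end{cor}

\begin{proof}
For each sentence $D$ of arithmetic, we can compute a proof in $\cU$ of $\neg C\imp\widehat D$ from that of $C$. If
Robinson arithmetic proves $D$, this formula is provable in $\cS$, by Lemma~\ref{lem-neg}. If it refutes $D$, then
$\TT$ refutes $\widehat D$, so the formula is not derivable in $\TT$, and not provable in $\cS$. But the provable and
the refutable sentences of Robinson arithmetic are recursively inseparable.
\end{proof}

The theory can be repaired by treating polymorphic propositions as it already treats polymorphic types. Replace $\cA$
with $\Prop_1:\TYPE$, $\Prf_1:\Prop_1\ra\TYPE$, and
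$$\begin{array}{ll}
\lift_1:\Prop\ra\Prop_1&\Prf_1~(\lift_1~x)\lra\Prf~x\\
\cA_1:(\Set\ra\Prop_1)\ra\Prop_1&\Prf_1~(\cA_1~p)\lra\Pi x{:}\Set,\Prf_1~(p~x)
\end{array}$$
These four axioms are a copy of those for $\Scheme$, so the proofs of Theorem~\ref{th-frag} and Lemma~\ref{lem-large}
apply to them unchanged. The resulting theory can state and use polymorphic lemmas, and it is conservative over
Ecumenical simple type theory with the axioms of infinity.

\subsection{The Calculus of constructions}

The Calculus of constructions with a constant $\iota$ is the fragment $\cC$ formed with $I$, $\Set$, $\El$, $\Prop$,
$\Prf$, $\iota$, $o$, $\forall$, $\impd$, $\arrd$, and $\pi$. Its statements are the sequents written in $\cC$.

In this calculus, a proposition can serve as a data type. We write $x:A$ for $x:\Prf~A$, and we use $\forall$ and $\ra$
for the products. Thanks to $\pi$, we can quantify over predicates on a proposition. So Leibniz equality and the
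impredicative $\exists$ apply to its proofs. Let $\Delta$ be the context
$$\begin{array}{l}
B:\Prop\qquad\btt,\bff:B\qquad\cn{diff}:\btt\neq\bff\qquad\cn{case}:\forall b{:}B,\ b=\btt\vee b=\bff\\
\cn{wit}:\forall A{:}\Prop,\forall\varphi{:}A\ra\Prop,\ (\exists x{:}A,\varphi~x)\ra A\\
\cn{spec}:\forall A{:}\Prop,\forall\varphi{:}A\ra\Prop,\forall h{:}(\exists x{:}A,\varphi~x),\ \varphi~(\cn{wit}~A~\varphi~h)
\end{array}$$
It declares a type of Booleans and the two projections of dependent pairs. Here $\bot$ stands for $\forall p{:}\Prop,p$.

\begin{thm}[Subtyping and data in $\Prop$]\label{th-clash}
The sequent $\Delta\vdash\bot$ is not provable in $\cC$. It is provable in $\cC$ with predicate subtyping.
\end{thm}

\begin{proof}
Suppose that it is provable in $\cC$. Replace $\iota$ with $o$ and $I$ with $\Prop$. By the conservativity of the
encoding of functional Pure type systems \cite{Ass15}, $\Delta$ is then contradictory in the ordinary Calculus of
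constructions. But all its declarations are inhabited in the Calculus of inductive constructions, with the inductive
types taken in the impredicative sort. There, $B$ is the type of Booleans, $\cn{diff}$ is proved by strong elimination,
and $\cn{wit}$ and $\cn{spec}$ are obtained by eliminating $\exists$ to the inductive type of dependent pairs and
projecting. This calculus is consistent \cite{Wer94}.

Now add predicate subtyping. For a proposition $A$ and $h:A$, let
$$c_A~h=\snd~o~(\lambda q{:}\Prop,A)~(\pair~o~(\lambda q{:}\Prop,A)~A~h)$$
This is a proof of $A$. By the rule for $\pair$, we have $c_A~h\equiv c_A~h'$ for all $h$ and $h'$. For a predicate
$\varphi$ on $A$ and a proof $h$ of $\exists x{:}A,\varphi~x$, let
$$\varepsilon(\varphi,h)=\cn{wit}~A~\varphi~(c_{\exists x:A,\varphi\,x}~h)$$
This term satisfies $\varphi$, by $\cn{spec}$, and modulo conversion it does not depend on $h$.

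\emph{Equality of propositions is decidable.} We adapt an argument of Kraus, Escard\'o, Coquand, and Altenkirch
\cite{KECA17} on constant endofunctions. Fix $P,Q:\Prop$. For $R:\Prop$, define a predicate on $B$ by
$$\varphi_R~b=(b=\btt\ra P=R)\wedge(b=\bff\ra Q=R)$$
The Boolean $\btt$ satisfies $\varphi_P$ and $\bff$ satisfies $\varphi_Q$, which gives proofs $h_P$ and $h_Q$ that these
predicates are inhabited. Let $b_P=\varepsilon(\varphi_P,h_P)$ and $b_Q=\varepsilon(\varphi_Q,h_Q)$. If $b_P=\bff$ or
$b_Q=\btt$, then $P=Q$. By $\cn{case}$, there remains the case where $b_P=\btt$ and $b_Q=\bff$. The predicate
$$\lambda R{:}\Prop,\ \forall h{:}(\exists b{:}B,\varphi_R~b),\ \varepsilon(\varphi_R,h)=\btt$$
then holds of $P$, because $\varepsilon(\varphi_P,h)\equiv b_P$, and fails on $Q$. So $P\neq Q$.

\emph{Diagonalization.} We proceed in the manner of Barbanera and Berardi \cite{BB96}, the previous step replacing the
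excluded middle. Let $T$ be the proposition $\forall A{:}\Prop,A\ra B$. For $A:\Prop$, let $\theta_A$ be the predicate on
$A\ra T$ that expresses surjectivity,
$$\theta_A~f=\forall t{:}T,\exists x{:}A,f~x=t$$
and let $\cn{Sur}(A)$ be $\exists f,\theta_A~f$. The identity proves $\cn{Sur}(T)$, so $A=T$ implies $\cn{Sur}(A)$. For
$x:A$, define a predicate on $B$ by
$$\psi_{A,x}~b=\big(A=T\ra\forall h{:}\cn{Sur}(A),\ b\neq\varepsilon(\theta_A,h)~x~A~x\big)$$
Some Boolean satisfies it. If $A\neq T$, any Boolean does. If $A=T$, take a proof $h_0$ of $\cn{Sur}(A)$ and, with
$\cn{case}$ and $\cn{diff}$, a Boolean different from $\varepsilon(\theta_A,h_0)~x~A~x$. This term does not depend on
$h_0$, so this Boolean satisfies $\psi_{A,x}$. Applying $\cn{wit}$ and abstracting over $A$ and $x$, we get $D:T$ such that
$\psi_{A,x}~(D~A~x)$ for all $A$ and $x$.

Let $f=\varepsilon(\theta_T,h)$, for a proof $h$ of $\cn{Sur}(T)$. It is surjective, so $f~x=D$ for some $x:T$. Then
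$\psi_{T,x}~(D~T~x)$ gives $D~T~x\neq f~x~T~x$, that is, $D~T~x\neq D~T~x$.
\end{proof}

Consequently, every extension of $\cU$ in which $\Delta$ is inhabited is inconsistent. This is the case if one adds the
inductive types of Booleans and of dependent pairs in $\Prop$, with their strong eliminations.

\begin{thm}[The Calculus of constructions]\label{th-coc}
Let $\cF\supseteq\cC$ be a fragment without constants of infinity, that contains all or none of the constants of predicate
subtyping. Then $\cF$ is conservative over $\cC$ if and only if it contains neither $\cA$ nor predicate subtyping.
\end{thm}

\begin{proof}
Define in $\cC$ the constants $\arr$ and $\imp$ as $\arrd$ and $\impd$ with a dummy dependency, and the connectives by their
impredicative definitions. These closed terms have the declared types of the constants, and replacing the constants with
them makes the two sides of each rule convertible. So this replacement maps derivations to derivations.

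If $\cF$ contains neither $\cA$ nor predicate subtyping, we apply Lemma~\ref{lem-large} and then the replacement, and we get
a proof in $\cC$ of the same statement.

If $\cF$ contains predicate subtyping, it is not conservative, by Theorem~\ref{th-clash}.

Finally, assume $\cA\in\cF$. Apply the replacement to the formula $C$ of Theorem~\ref{th-stt} and to its proof, and contract
the definitions of $\arr$ and $\imp$ where they are applied. We get a regular proposition $C'$ of $\cC$ that is provable in
$\cF$. In the translation for $\cC$, all the types of $C'$ are plain and $C'^\circ$ is convertible to $C$. So, if $\cC$ proved
$C'$, Theorem~\ref{th-trans} would give a derivation of $C$ in $\TT$, which is impossible.
\end{proof}

\section{Conclusion}

The theory $\cU$ is stronger than its presentation suggests. Through the single constant $\cA$, it proves the theorems of
intuitionistic Zermelo set theory, and the rest of the theory does not take it further. Without this constant, or with the
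prenex quantifier $\cA_1$ in its place, every proof of a statement of Simple type theory can be effectively turned into a proof
in Simple type theory, whatever mixture of dependent types, proofs in terms, and predicate subtyping it uses.

Theorem~\ref{th-clash} puts a constraint on the extensions of $\cU$. Developments that keep their data in the impredicative sort
cannot share the type $\Prop$ with proof-irrelevant subtyping. A theory meant to receive both must separate the two uses of
propositions.

Some questions are not settled here. The hypotheses of our statements of Simple type theory are monomorphic, and some
restriction is needed, since predicate subtyping refutes the polymorphic hypothesis that every type is inhabited. We have not
treated the polymorphic axioms of extensionality and choice at dependent types. Nor do we know whether $\cU$ is conservative over
Simple type theory extended with predicate subtyping, $\cA$, and the axioms of infinity, although by Theorem~\ref{th-zermelo}
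the two theories prove the same sentences of set theory.

\end{document}
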